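\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\e{{\mathrm e}}
\def\d{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Universal spreading of modulational instability\\ in non-integrable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wedge generated by modulational instability is established rigorously for a family of non-integrable media, namely discrete nonlinear Schr\"odinger lattices with cubic, power-law or saturable nonlinearity. The results hold for every nonzero perturbation of the constant background that decays at least like a Gaussian, whatever its size. When the lattice spacing is at or above an explicit threshold, it is proved that the disturbance has sharp edges. Beyond them the solution tends to the background exponentially fast, and along them the amplitude departs from the background by a fixed amount at arbitrarily large times. The edges are never slower than a speed $c_*$ given by a complex saddle point of the linearized dispersion relation. When the spacing is sufficiently large, their speed is exactly $c_*$, so the aperture of the wedge is independent of the initial condition. The saddle point replaces the minimum group velocity criterion, which gives no prediction in this regime.
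\end{abstract}

\section{Introduction}

Modulational instability (MI) is the exponential growth of modulations of a uniform wave in a focusing medium. Linearization describes this growth only while the modulations are small. The subsequent evolution is called the nonlinear stage of MI.

For localized perturbations in the focusing cubic nonlinear Schr\"odinger (NLS) equation, the nonlinear stage is well understood. Following formal work in \cite{El}, Biondini and Mantzavinos \cite{BM} used the inverse scattering transform to prove that, in the absence of discrete spectrum, the solution approaches the background amplitude $q_\infty$ for $|x|>4\sqrt2\,q_\infty t$ and a modulated elliptic wave in the wedge between these sectors. The analysis was extended in \cite{BLM,ZGW}, and the wedge was observed in optical fibers \cite{Kraych}.

Biondini, Li, Mantzavinos and Trillo \cite{BLMT} found the same wedge in simulations of several other models, including the non-integrable discrete NLS (DNLS) equation, and argued that it is universal. They estimated its aperture heuristically as the minimum group velocity of the stable linear waves. They also noted that this criterion fails on a coarse Ablowitz--Ladik lattice, and they left open both the correct criterion and the construction of a theory that does not use integrability. To our knowledge, later results on the wedge in non-integrable NLS-type models are formal \cite{KS}, numerical, or limited to finite times \cite{HKMM}. Whether the universal behavior can be proved for DNLS lattices is posed as a question in \cite[Section~1]{HKMM}.

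A related line of research concerns fronts invading unstable states. There the speed is predicted by a saddle point of the dispersion relation \cite{DL,vS}, although nonlinear effects can increase it \cite{vS,FHS}. For parabolic equations without a comparison principle, sharp upper bounds were obtained from exponentially weighted norms in \cite{CE,ESS}, and selection of the predicted speed was proved for data close to a stable front in \cite{AS}; see \cite{AHS} for a review. These results rely on dissipation. For the DNLS equation there is no dissipation, no known front profile, and no known time-independent bound on the solution inside the wedge.

The aim of this work is to prove, for DNLS lattices, that the wedge exists and to determine its aperture. For the cubic equation with spacing $h$, we show that if $hq_\infty\ge1/2$, then \emph{every} nonzero perturbation with Gaussian decay generates a wedge with sharp edges moving at least at the saddle-point speed (Theorem~\ref{t:edge}). This range contains both DNLS lattices simulated in \cite{BLMT}. If $hq_\infty$ is sufficiently large, the edges move at exactly that speed (Theorem~\ref{t:universal}). The same holds for general increasing nonlinearities. We do not describe the oscillations in the interior of the wedge.

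\section{DNLS-type models}

\paragraph{Lattice equations.}
We consider
\begin{equation}\label{e:model}
i\dot q_n+h^{-2}(\Delta q)_n+2g(|q_n|^2)q_n=0,\qquad (\Delta q)_n=q_{n+1}-2q_n+q_{n-1},\qquad n\in\mathbb Z.
\end{equation}
The DNLS equation corresponds to $g(Q)=Q$. The power-law model has $g(Q)=Q^\sigma$ with any $\sigma>0$, and the saturable model has $g(Q)=Q/(1+sQ)$ with $s>0$.

\paragraph{Normalization.}
Dividing $q_n$ by the background $q_\infty\e^{2ig(q_\infty^2)t}$ and measuring time in units of $h^2$ gives
\begin{equation}\label{e:dnls}
i\dot q_n+(\Delta q)_n+aG(|q_n|^2)q_n=0,\qquad a=2h^2q_\infty^2g'(q_\infty^2),
\end{equation}
where $G(\rho)=[g(q_\infty^2\rho)-g(q_\infty^2)]/[q_\infty^2g'(q_\infty^2)]$. The background is now $q_n\equiv1$, and $a=2h^2q_\infty^2$ in the cubic case. A speed $c$ for \eqref{e:dnls} corresponds to the speed $c/h$ in the variable $x=nh$ of \eqref{e:model}.

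We assume throughout that $G\in C[0,\infty)\cap C^2(0,\infty)$ and that, for some $K$,
\begin{equation}\label{e:H}
G(1)=0,\qquad G'(1)=1,\qquad 0<\rho G'(\rho)\le K(1+|G(\rho)|).
\end{equation}
All three models satisfy \eqref{e:H}. It implies that $G(|q|^2)q$ is locally Lipschitz and grows at most polynomially. Integrating $[\rho(1+G)]'\le(K+1)(1+G)$ for $\rho\geq1$ also gives
\begin{equation}\label{e:Phi}
(1+\rho)(1+|G(\rho)|)\le C(1+\Phi(\rho)),\qquad \Phi(\rho)=\int_1^\rho G\ge0 .
\end{equation}

\paragraph{Initial conditions.}
Let $u_n=q_n-1$. An initial condition (IC) is called \emph{admissible} if $u(0)\not\equiv0$ and $|u_n(0)|\le C\e^{-rn^2}$ for some $C,r>0$. All nonzero finitely supported perturbations are admissible, as are the Gaussian and box-like ICs of \cite{BLMT}. Below, constants may depend on $a$, $G$ and the IC unless stated otherwise.

\section{Modulational instability on the lattice}

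\paragraph{Conservation laws and a priori bounds.}
With $\rho_n=|q_n|^2$ and $J_n=\Im(q_{n+1}q_n^*)$, equation \eqref{e:dnls} gives
\begin{equation}\label{e:mass}
\dot\rho_n=-2(J_n-J_{n-1}).
\end{equation}
The Hamiltonian $\sum_n\{|q_{n+1}-q_n|^2-a\Phi(\rho_n)\}$ is also conserved, but it is indefinite. For real $\eta$ we use the norms
\[
\|u\|_\eta=\sum_n\e^{\eta n}|u_n|,\qquad [u]_\eta=\sup_n\e^{\eta n}|u_n| .
\]
Note that $\log\|u\|_\eta$ is convex in $\eta$. The next lemma is a light-cone estimate in the spirit of \cite{LR}; see \cite{DSS} for related bounds on non-decaying lattice solutions.

\begin{lemma}\label{l:cone}
For every $a>0$ and every admissible IC the solution is global. There is a constant $C_a$, depending only on $a$ and $G$, such that
\begin{equation}\label{e:cone}
\|u(t)\|_\eta\le2\e^{(C_a+4\cosh\eta)|t-t'|}\|u(t')\|_\eta
\end{equation}
for all real $\eta,t,t'$, and the same holds for $[u]_\eta$. Moreover, for $t\ge0$,
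\begin{equation}\label{e:poly}
\sup_n|u_n(t)|\le C(1+t)^{1/2},\qquad \|u(t)\|_\eta\le C_\eta\big\{1+(1+t)[u(t)]_\eta\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Local solutions exist in each space with norm $\sum\e^{\eta|n|}|u_n|$, $\eta>0$. Let $D(q)=\max\{|q-1|,2|q|-2\}$ and $D_n=D(q_n)$. The function $D$ is $2$-Lipschitz, and $|u_n|\le D_n\le2|u_n|$. For $|q|>3$ it depends only on $|q|$, so the nonlinear term, which rotates the phase, does not change it. For $|q|\le3$ the nonlinear term is $O(|q-1|)$. Hence $|\dot D_n|\le C_aD_n+2(D_{n-1}+D_{n+1})$ almost everywhere. Gronwall's inequality gives \eqref{e:cone} and global existence.

Using \eqref{e:cone} with $\eta\pm1$, we get $\e^{\eta n}|u_n|\le C\e^{C't-|n|}$, with constants depending on $\eta$. The sites $|n|>C't$ therefore contribute $O(1)$ to $\|u\|_\eta$, which proves the second bound in \eqref{e:poly}. By \eqref{e:mass}, $\sum(\rho_n-1)$ is conserved. Thus $\sum_{|n|\le C't}\rho_n\le C(1+t)$, which proves the first.
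\end{proof}

\paragraph{Linear stage of modulational instability.}
Write \eqref{e:dnls} as $i\dot u+\Delta u+a(u+u^*)=-aN(u)$, where $N(u)=G(|1+u|^2)(1+u)-u-u^*$. For some $p$ we have $|N(u)|\le C|u|^2(1+|u|)^{2p}$, so by \eqref{e:poly}
\begin{equation}\label{e:N}
\|N(u(t))\|_\eta\le C(1+t)^p\|u(t)\|_{\eta/2}^2 .
\end{equation}
Let $u=x+iy$ with $x,y$ real, and let $\hat x(k)=\sum_nx_n\e^{-ikn}$. The vector $v=(\hat x,\hat y)^T$ is entire in $k$ and satisfies
\begin{equation}\label{e:v}
\dot v=M(k)v+F,\qquad M(k)=\begin{pmatrix}0&m\\2a-m&0\end{pmatrix},\qquad m=2-2\cos k .
\end{equation}
On the line $\Im k=\eta$ we have $|v|\le2\|u\|_\eta$ and $|F|\le2a\|N(u)\|_\eta$, while Fourier inversion gives $[u]_\eta\le2\max|v|$. The eigenvalues of $M$ are $\pm\lambda$, with the familiar dispersion relation \cite{KP}
\[
\lambda^2=m(2a-m).
\]

Stable real wavenumbers with $m>2a$ exist only when $a<2$. With $z=m-a$, their squared group velocity is $z^2(4-a-z)/(z-a)$. Its critical points solve $z^2-(2+a)z+a(4-a)=0$, whose discriminant is $(5a-2)(a-2)$. So for $a>2/5$ the group velocity has no positive local minimum, and the criterion of \cite{BLMT} gives no prediction.

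\paragraph{Complex wavenumbers and the speed $c_*$.}
Define
\begin{equation}\label{e:cstar}
R(k)=|\Re\lambda(k)|,\qquad \Lambda(\eta)=\max_{0\le\kappa\le\pi}R(\kappa+i\eta),\qquad c_*=\min_{\eta>0}\frac{\Lambda(\eta)}{\eta}.
\end{equation}
The function $R$ is subharmonic, and it is even and $2\pi$-periodic in $\kappa$. Hence $\Lambda$ is convex. It is also even, so $\Lambda(\eta)\ge\Lambda(0)>0$. The following is proved in Appendix~\ref{a:disp}.

\begin{lemma}\label{l:disp}
One has $\Lambda(\eta)\ge2\sinh\eta$. If $a\ge1/2$ and $\eta>0$, the maximum in \eqref{e:cstar} is attained at a single point $k(\eta)=\kappa(\eta)+i\eta$. This point depends continuously on $\eta$, and $\Lambda\in C^1(0,\infty)$.
\end{lemma}

In particular the minimum in \eqref{e:cstar} is attained, say at $\eta_*$. With $\Re\lambda>0$, $\omega=i\lambda$ and $k_*=k(\eta_*)$, one finds $\omega'(k_*)=c_*$ and $\Im\omega(k_*)=c_*\Im k_*$. These are the saddle-point conditions of \cite{DL,vS}.

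Let $\chi=\min_{y>0}(\cosh y)/y=1.508\ldots$, attained at $y\approx1.2$. For $a=2$ one has $\lambda=\pm2\sin k$, so $c_*=2\chi$. As $a\to\infty$, one has $\Lambda(\eta)/\sqrt{2a}\to2\cosh(\eta/2)$ locally uniformly. Since the sublevel sets of $\Lambda(\eta)/\eta$ are intervals, it follows that $\eta_*\in[2,3]$ for large $a$, and that $c_*\sim\chi\sqrt{2a}$.

\section{Nonlinear stage of modulational instability}

\paragraph{Main results.}
The first theorem is stated for the right edge of the wedge. The left edge is obtained by the reflection $n\mapsto-n$.

\begin{theorem}\label{t:edge}
Let $a\ge1/2$. There are constants $c^+$ and $\delta>0$, depending only on $a$ and $G$, such that every admissible IC has an edge speed $c_0\in[c_*,c^+]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $c>c_0$, $\sup_{n\ge ct}|q_n(t)-1|\to0$ exponentially fast as $t\to\infty$.
\item[(ii)] There are points $(n_j,t_j)$ with $t_j\to\infty$, $n_j/t_j\to c_0$ and $\big||q_{n_j}(t_j)|-1\big|\ge\delta$.
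\item[(iii)] If $c_0=c_*$, then for every large $T$ there is a point $(n,t)$ with $t=T+o(T)$, $n=c_*T+o(T)$ and $\big||q_n(t)|-1\big|\ge\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:universal}
There is $a_0$, depending only on $G$, such that for $a\ge a_0$ and every admissible IC both edge speeds equal $c_*$. More precisely,
\begin{equation}\label{e:sharp}
|q_n(t)-1|\le C\e^{-\eta_*(|n|-c_*t)}\qquad\text{for all $n$ and all $t\ge0$,}
\end{equation}
and the extent of the disturbance, $X(t)=\max\{|n|:\big||q_n(t')|-1\big|\ge\delta\text{ for some }t'\in[0,t]\}$, satisfies
\begin{equation}\label{e:speed}
\lim_{t\to\infty}\frac{X(t)}t=c_*=\min_{2\le\eta\le3}\frac{2\cosh(\eta/2)}{\eta}\sqrt{2a-4\cosh^2(\eta/2)} .
\end{equation}
\end{theorem}

For the cubic equation with $h=q_\infty=1$, as in \cite{BLMT}, Theorem~\ref{t:edge} gives $c_0\ge2\chi>3.01$. For large $hq_\infty$, Theorem~\ref{t:universal} gives the boundaries $x\approx\pm2\chi q_\infty t$ in the original variables.

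The proof has three parts. We first compute the growth rate of every weighted norm, which locates the exponentially quiescent sector. We then show that the amplitude cannot stay close to the background at the boundary of that sector. Finally, we bound the speed from above.

\paragraph{Growth of the weighted norms.}
For $\eta\ge0$ let
\[
\mu(\eta)=\limsup_{t\to\infty}\frac1t\log\big(1+\|u(t)\|_\eta\big),\qquad \nu(\eta)=2\mu(\eta/2).
\]
The function $\mu$ is convex and nonnegative. By Lemma~\ref{l:cone}, $\mu(0)=0$ and $\mu(\eta)\le C_a+4\cosh\eta$, so $\mu$ is continuous. By \eqref{e:N}, $\|N(u(t))\|_\eta$ grows at a rate at most $\nu(\eta)$, and by log-convexity this holds locally uniformly in $\eta>0$.

\begin{proposition}\label{p:mu}
Let $a\ge1/2$. There is $\eta_1>0$ such that, with $c_0=\Lambda(\eta_1)/\eta_1$,
\[
\mu(\eta)=c_0\eta\quad(0\le\eta\le\eta_1),\qquad \mu(\eta)=\Lambda(\eta)\quad(\eta\ge\eta_1).
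\]
If $c_0=c_*$, then $t^{-1}\log\|u(t)\|_\eta\to c_*\eta$ for $0<\eta<\eta_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the amplitude of the growing mode.}
On $\Im k=\eta$ we have $|\e^{tM}|\le C(1+t)\e^{\Lambda(\eta)t}$. Duhamel's formula and \eqref{e:poly} give
\begin{equation}\label{e:upper}
\mu(\eta)\le\max\{\Lambda(\eta),\nu(\eta)\}.
\end{equation}
On the open set $\Omega=\{k:\Im k>0,\ R(k)>\nu(\Im k)\}$, the branch of $\lambda$ with $\Re\lambda>0$ is holomorphic. The row vector $\ell=(\lambda,m)$ satisfies $\ell M=\lambda\ell$. Therefore
\[
f(k)=\lim_{t\to\infty}\e^{-\lambda t}\ell v(t,k)=\ell v(0,k)+\int_0^\infty\e^{-\lambda t}\ell F(t,k)\,\d t
\]
exists and is holomorphic on $\Omega$. If $k(\eta)\in\Omega$ and $f(k(\eta))\ne0$, then
\begin{equation}\label{e:lower}
\liminf_{t\to\infty}t^{-1}\log\|u(t)\|_\eta\ge\Lambda(\eta).
\end{equation}

\emph{Step 2: $f$ does not vanish identically.}
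For large $\eta$ we have $\Lambda(\eta)-2(C_a+4\cosh(\eta/2))\ge\sinh\eta$, so $k(\eta)\in\Omega$. Also $\lambda=\pm im(1+O(\e^{-\eta}))$ there. Using \eqref{e:cone}, \eqref{e:N} and $\|u(0)\|_{\eta/2}^2\le\|u(0)\|_0\|u(0)\|_\eta$, we find at $k=k(\eta)$ that
\[
f/m=\pm i(\hat x\mp i\hat y)|_{t=0}+O\big(\e^{-\eta}\|u(0)\|_\eta\big).
\]
The modulus of $\hat x\mp i\hat y$ equals $|\hat u|$ at $k$ or at $-k^*$. It thus suffices to find $\gamma>0$ and arbitrarily large $\eta$ for which
\begin{equation}\label{e:minmod}
\min_{\Im k=\eta}|\hat u(0,k)|\ge\gamma\|u(0)\|_\eta .
\end{equation}

By admissibility, $L(\eta)=\log\|u(0)\|_\eta=O(\eta^2)$ as $\eta\to\infty$. Hence $L(\eta+2)+L(\eta-2)-2L(\eta)$ is bounded along some sequence $\eta_j\to\infty$. Put
\[
w^j_n=\e^{\eta_j(n+n_j)}u_{n+n_j}(0)/\|u(0)\|_{\eta_j},
\]
with the integer $n_j$ chosen so that $1\le\|w^j\|_2<\e^2$. Then $\|w^j\|_0=1$ and $\|w^j\|_{\pm2}$ are bounded. A subsequence converges in the norms $\|\cdot\|_{\pm1}$ to some $w\ne0$. The periodic holomorphic function $\hat w$ has no zeros on some line $\Im k=s$ with $|s|<1$. So \eqref{e:minmod} holds at $\eta=\eta_j+s$ for large $j$ in the subsequence.

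\emph{Step 3: continuation.}
Let $\eta_1$ be the infimum of those $\eta>0$ for which $\Lambda>\nu$ on $(\eta,\infty)$. By Lemma~\ref{l:disp}, the points $k(\eta)$ with $\eta>\eta_1$ form a connected curve in $\Omega$. By Step 2, $f$ has only isolated zeros on this curve. Then \eqref{e:upper}, \eqref{e:lower} and continuity give $\mu=\Lambda$ on $[\eta_1,\infty)$.

Since $\mu(0)=0<\Lambda(0)$, we have $\eta_1>0$. Consequently $\mu(\eta_1)=\Lambda(\eta_1)=\nu(\eta_1)=2\mu(\eta_1/2)$. A convex function with $\mu(0)=0$ that satisfies this equality is linear on $[0,\eta_1]$.

\emph{Step 4: the case $c_0=c_*$.}
Now $\eta_1$ minimizes $\Lambda(\eta)/\eta$, so $\Lambda'(\eta_1)=c_*$. Take $\eta<\eta_1<s<s'$ with $f(k(s))\ne0$. Log-convexity, \eqref{e:lower} at $s$, and $\mu(s')=\Lambda(s')$ give
\[
\liminf_{t\to\infty}t^{-1}\log\|u(t)\|_\eta\ge\Lambda(s)-(s-\eta)\frac{\Lambda(s')-\Lambda(s)}{s'-s}.
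\]
As $s,s'\to\eta_1$, the right-hand side tends to $c_*\eta$.
\end{proof}

By definition $c_0\ge c_*$, and by convexity $c_0\le\mu(1)\le c^+:=C_a+4\cosh1$. Hence $\eta_1\ge2\eta_0$, where $\eta_0=\Lambda(0)/(2c^+)$ does not depend on the IC.

\paragraph{Oscillations at the edge.}
Proposition~\ref{p:mu} does not exclude a solution that levels off at a small amplitude behind its exponential tail. Two lemmas rule this out. Both concern the weights
\[
s\in I:=[\eta_0/2,\,3\eta_0/2],
\]
and their constants depend only on $a$ and $G$. The first says that the nonlinear terms are small if the modulus alone is close to the background.

\begin{lemma}\label{l:modulus}
For every $\delta_1>0$ there is $\delta\in(0,1)$ with the following property. Let $n_1\le Y-1/\delta$ be real numbers. Suppose that $|u_n(t)|\le\e^{-\eta_0(n-Y)}$ for all $n$, and that $\big||q_n(t')|-1\big|\le\delta$ for $n\ge n_1$ and $|t'-t|\le1$. Then
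\[
\sum_{n\ge n_1}\e^{s(n-Y)}|N(u_n(t))|\le\delta_1\qquad\text{for all }s\in I.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$. We translate them so that $t=0$ and $Y\in[0,1)$. They are bounded and equicontinuous at each site, so a subsequence converges to a solution on $|t'|\le1$ with $|q_n(t')|=1$ for all $n$.

By Lemma~\ref{l:cone}, this limit satisfies $q_n(t')\to1$ as $n\to+\infty$. By \eqref{e:mass}, $J_n$ is independent of $n$, hence zero. So $q_{n+1}=\pm q_n$, and $q_n(t')\in\{1,-1\}$ is constant in time. Equation \eqref{e:dnls} then gives $\Delta q=0$, that is, $q\equiv1$. The terms of the sum are bounded by $C\e^{-\eta_0|n-Y|/2}$, so the sum tends to zero by dominated convergence. This is a contradiction.
\end{proof}

The second lemma is linear and is proved in Appendix~\ref{a:linear}. It shows that, in a moving frame, a solution controlled in a whole strip of complex wavenumbers is essentially no larger than its forcing.

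\begin{lemma}\label{l:linear}
There are $C_0,\theta_0>0$ with the following property. Let $W\ge2$ and $c\in[0,c^++1]$. Let $v(t,k)$ be entire in $k$ and solve $\dot v=(M(k)+ick)v+F$. Suppose that
\[
|v|\le A,\qquad |F|\le\epsilon\,\e^{\theta_0t^2/W}\qquad\text{for }|t|\le W,\ \Im k\in I .
\]
Then $|v(0,k)|\le C_0(\epsilon+A\e^{-\theta_0W})$ for $\Im k=\eta_0$ and $|\Re k|\le\pi$.
\end{lemma}

Fix $\delta_1=1/(8aC_0)$, and let $\delta$ be given by Lemma~\ref{l:modulus}. Define the position of the tail by $b(t)=\eta_0^{-1}\log[u(t)]_{\eta_0}$. By \eqref{e:poly} and Proposition~\ref{p:mu}, $\limsup b(t)/t=c_0$, and this is a true limit if $c_0=c_*$.

\begin{proposition}\label{p:osc}
Let $T\to\infty$ along a sequence on which $b(T)/T\to c_0$, and let $0<\theta<1/2$. For all large $T$ in the sequence there is a point $(n,t)$ with $|t-T|\le\theta T$, $n\ge c_0t-\theta T$ and $\big||q_n(t)|-1\big|\ge\delta$.
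\end{proposition}

\begin{proof}
Suppose this fails along a subsequence. Put $W=\theta T/4$ and $\alpha=\theta_0/(2\eta_0W)$. Let $t_0$ maximize $b(t)-c_0t-\alpha(t-T)^2$ over $|t-T|\le2W$. We have $b(t)\le c_0t+o(T)$ on this interval, and $b(T)=c_0T+o(T)$. Hence $t_0=T+o(T)$ and $b(t_0)=c_0t_0+o(T)$. By maximality, for $|t|\le W$,
\[
b(t_0+t)\le Y(t):=b(t_0)+ct+\alpha t^2,\qquad c=c_0+2\alpha(t_0-T)=c_0+o(1).
\]

Apply Lemma~\ref{l:modulus} at time $t_0+t$, with $Y=Y(t)$ and $n_1=c_0(t_0+t+1)-\theta T$. Here $Y-n_1\ge\theta T-o(T)$. Since $N$ is polynomially bounded in $T$ by \eqref{e:poly}, the sites $n<n_1$ contribute $o(1)$ to the weighted sum. Thus, uniformly for $|t|\le W$ and $s\in I$,
\[
\e^{-sY(t)}\|N(u(t_0+t))\|_s\le\delta_1+o(1).
\]

The function $\e^{ik(b(t_0)+ct)}v(t_0+t,k)$, with $v$ as in \eqref{e:v}, satisfies the equation of Lemma~\ref{l:linear}. Because $s\alpha\le\theta_0/W$, we may take $\epsilon=2a\delta_1+o(1)$. Because $\mu(s)=c_0s$ on $I$, we may take $A=\e^{o(T)}$. Fourier inversion now gives
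\[
1=\e^{-\eta_0b(t_0)}[u(t_0)]_{\eta_0}\le2C_0\big(2a\delta_1+o(1)\big)=\tfrac12+o(1),
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Part (i) follows from $|u_n(t)|\le\exp\{-\eta_0(n-c_0t)+o(t)\}$. It also shows that the points given by Proposition~\ref{p:osc} satisfy $n\le(c_0+\theta)t$ for large $T$. Letting $\theta\to0$ slowly gives (ii). If $c_0=c_*$, the proposition applies to every sequence $T\to\infty$, which gives (iii).
\end{proof}

\paragraph{Boundaries of the oscillation region.}
It remains to show that the wedge cannot push its own edge faster than $c_*$. We use a weighted form of the Hamiltonian in which the sign of the potential energy is reversed and its coefficient is adjusted. Let
\[
m_\eta=4\cosh^2(\eta/2),\qquad \lambda_\eta=\sqrt{m_\eta(2a-m_\eta)},
\]
so that $\lambda_\eta=R(\pi+i\eta)\le\Lambda(\eta)$ when $m_\eta\le 2a$.

\begin{proposition}\label{p:energy}
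If $a$ is sufficiently large, depending only on $G$, then for every $\eta\in[2,3]$ and every admissible IC the nonnegative quantity
\[
V=\sum_n\Big\{\e^{(2n+1)\eta}|q_{n+1}-q_n|^2+(a-m_\eta)\,\e^{2n\eta}\,\Phi(\rho_n)\Big\}
\]
satisfies $\dot V\le2\lambda_\eta V$.
\end{proposition}

The proof is in Appendix~\ref{a:energy}. The inequality has exactly the linear growth rate and holds at all amplitudes, so no information on the interior of the wedge is needed.

\begin{proof}[Proof of Theorem~\ref{t:universal}]
Proposition~\ref{p:energy} gives $|q_{n+1}-q_n|\le C\e^{\lambda_\eta t-\eta n}$. Summing from $+\infty$, we obtain the same bound for $|u_n|$. Hence $c_*\le c_0\le\mu(\eta)/\eta\le\lambda_\eta/\eta$ for all $\eta\in[2,3]$. For large $a$ we may take $\eta=\eta_*$, where $\lambda_{\eta_*}\le\Lambda(\eta_*)=c_*\eta_*$. This proves $c_0=c_*$, the formula for $c_*$ in \eqref{e:speed}, and, after reflection, \eqref{e:sharp}. The limit in \eqref{e:speed} follows from \eqref{e:sharp} and Theorem~\ref{t:edge}(iii).
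\end{proof}

\section{Conclusions}

We have proved that MI produces a sharply bounded wedge in a class of non-integrable lattices, for all ICs with Gaussian decay. On sufficiently coarse lattices the aperture is universal in a strong sense. It does not depend on the IC, and it depends on the nonlinearity only through the parameter $a$.

Several questions remain. We have not computed $a_0$, and for $1/2\le a<a_0$ we do not know whether $c_0$ can exceed $c_*$. For $a<1/2$, Lemma~\ref{l:cone} still gives quiescent outer sectors, but our lower bound is not available. Since $c^+/h\to\infty$ as $h\to0$, the results say nothing about the continuous models of \cite{BLMT}. Sech-shaped ICs are not covered either, because Step 2 of Proposition~\ref{p:mu} uses arbitrarily large weights.

The Ablowitz--Ladik lattice has the same dispersion relation as \eqref{e:dnls}, up to a rescaling of time, with $a=2h^2q_\infty^2/(1+h^2q_\infty^2)$. Formula \eqref{e:cstar} is thus a natural candidate for the aperture left unexplained in \cite{BLMT} at $h=1$. We have not proved this, since the proof of Lemma~\ref{l:cone} uses the on-site form of the nonlinearity. Finally, it remains open whether the oscillations inside the wedge are modulated periodic waves.

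\appendix

\section{The dispersion relation at complex wavenumbers}\label{a:disp}

We prove Lemma~\ref{l:disp}. Notation introduced in each appendix is local to it. Fix $\eta>0$, and put $d=2-a$, $\tau=\tanh\eta$ and $z=m-a=x+iy$. Then $x=d-2\cos\kappa\cosh\eta$ increases with $\kappa\in[0,\pi]$, and
\[
y^2=4\sinh^2\eta-\tau^2(x-d)^2 .
\]
For $0<\kappa<\pi$ we have $y>0$, so $\lambda^2=a^2-z^2\notin(-\infty,0]$, and $R$ is positive and smooth. For $\varrho>0$, a direct computation gives
\begin{equation}\label{e:P}
P(x):=AB-a^2\varrho=(\varrho-R^2)\big(\varrho+(\Im\lambda)^2\big),\qquad A=\varrho-y^2,\quad B=\varrho+x^2 .
\end{equation}
At $\varrho=R^2$ this yields $A>0$, that is, $R>y$. Taking $\kappa=\pi/2$ gives $\Lambda\ge2\sinh\eta$.

We claim that for $a>1/2$ the function $R$ has no local minimum in $0<\kappa<\pi$. Suppose it has one, and let $\varrho$ be the value of $R^2$ there. By \eqref{e:P}, at this point $P=P'=0$ and $P''\le0$. Thus
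\[
\tau^2(d-x)B=xA,\qquad \tau^2B+A\le4\tau^2x(d-x).
\]
Since $A,B>0$, we have $x=td$ with $0<t<1$ and $A=\tau^2B(1-t)/t$. Moreover $B\ge a^2$, because $AB=a^2\varrho$ and $A\le\varrho$. Hence
\begin{equation}\label{e:B}
a^2\le B\le4d^2t^2(1-t)\le\tfrac{16}{27}d^2 .
\end{equation}
This is impossible if $a\ge1$, since then $|d|\le a$.

Now let $1/2<a<1$. At the minimum $\Re\lambda'(k)=0$, so $w=-\lambda'^2=z^2(4-a-z)/(z-a)$ is real. The cubic $\zeta^3-(4-a)\zeta^2+w\zeta-aw$ then has the roots $z$, $z^*$ and $z_0=a+2(d-x)$. Eliminating $w$ from $|z|^2+2xz_0=w$ and $|z|^2z_0=aw$ gives $|z|^2=2ax+a^2x/(d-x)$. On the other hand, $|z|^2=B-A=B-a^2+a^2x^2/B$. Therefore
\[
B+\frac{a^2x^2}{B}=2adt+\frac{a^2}{1-t}.
\]
We have $B\ge\max\{a^2,x^2\}\ge a|x|$, and the left-hand side increases with $B$ in that range. Inserting the upper bound $4d^2t^2(1-t)$ from \eqref{e:B}, and setting $\xi=dt(1-t)>0$, we obtain
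\[
0\le4\xi^2-2a\xi-\tfrac34a^2=(2\xi+\tfrac12a)(2\xi-\tfrac32a).
\]
Thus $3a/4\le\xi\le(2-a)/4$, so $a\le1/2$. This proves the claim.

It follows that the superlevel sets of $R$ in $\kappa\in[0,\pi]$ are intervals when $a>1/2$, and by continuity also when $a=1/2$. Since $P$ is a quartic in $x$, the function $R$ is not constant on any interval. Its maximizer is therefore unique, and hence continuous in $\eta$. As $R$ is smooth near the maximizer, $\Lambda'(\eta)=\partial_\eta R(k(\eta))$ exists and is continuous. \qed

\section{A linear estimate in the moving frame}\label{a:linear}

We prove Lemma~\ref{l:linear}. The idea is to separate temporal frequencies and, for each of them, to avoid the resonant wavenumbers by the maximum principle in $k$. Gaussian frequency cutoffs of the kind used here are familiar from unique continuation; see, e.g., \cite{Tataru}.

Write $L(k)=M(k)+ick$, and fix $c$ and $k_0$ with $\Im k_0=\eta_0$. For each real $\omega$, the entire function
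\[
k\mapsto\det(i\omega-L(k))=-(\omega-ck)^2-m(2a-m)
\]
is not identically zero. So it has no zeros on some circle of radius less than $\eta_0/2$ centered at $k_0$. The same circle works for nearby complex $\omega$, and a single circle works for all large $|\omega|$.

Hence there are $d>0$, a finite smooth partition of unity $\{\varphi_l\}$ on $\mathbb R$, and such circles $\Gamma_l$, with the following properties. Each $\varphi_l$ is supported on an interval or a half-line and has bounded derivatives. The matrix $(i\omega-L(k))^{-1}$ is bounded for $k\in\Gamma_l$ and complex $\omega$ within distance $3d$ of $\operatorname{supp}\varphi_l$. These data and the bounds below remain valid under small changes of $(k_0,c)$. By compactness, it suffices to estimate $v(0,k_0)$. We take $\theta_0\le d/16$.

Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put
\[
\tilde v(\omega,k)=\int\e^{-i\omega t}\zeta(t/W)v(t,k)\,\d t .
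\]
Then $|\tilde v|\le CWA$, and $(i\omega-L)\tilde v$ is the Fourier transform of $F_1=\zeta(t/W)F+W^{-1}\zeta'(t/W)v$.

Choose $\psi\in C_c^\infty(-1,1)$ with integral $1$. Duhamel's formula on $[-1,1]$ gives
\[
v(0,k_0)=\int\psi(t)\e^{-tL(k_0)}v(t,k_0)\,\d t+O(\epsilon)=\int H(\omega)\tilde v(\omega,k_0)\,\d\omega+O(\epsilon),
\]
where $H(\omega)=(2\pi)^{-1}\int\psi(t)\e^{-tL(k_0)}\e^{i\omega t}\d t$ is entire and decays rapidly in horizontal strips.

Let $\tau=d/(4W)$, and let $\phi_l$ be the convolution of $\varphi_l$ with $(4\pi\tau)^{-1/2}\e^{-\omega^2/4\tau}$. The $\phi_l$ are entire and sum to $1$. For $j\le2$ and real $\omega,y$ they satisfy
\begin{equation}\label{e:gauss}
|\phi_l^{(j)}(\omega+iy)|\le C\exp\big\{[y^2-\operatorname{dist}(\omega,\operatorname{supp}\varphi_l)^2]/4\tau\big\}.
\end{equation}
Each function $v_l(k)=\int\phi_lH\,\tilde v(\omega,k)\,\d\omega$ is holomorphic in $k$, so it suffices to bound it on $\Gamma_l$. Let $I_l$ be the real $d$-neighborhood of $\operatorname{supp}\varphi_l$. By \eqref{e:gauss}, for $k\in\Gamma_l$,
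\[
v_l(k)=\int K_l(t)F_1(t,k)\,\d t+O(WA\e^{-dW}),\qquad K_l(t)=\int_{I_l}\phi_lH\,(i\omega-L(k))^{-1}\e^{-i\omega t}\d\omega .
\]

For $|t|\le W$, shift the contour to $\Im\omega=-2\tau t$, where $|\Im\omega|\le d/2$. On the shifted line $|\e^{-i\omega t}|=\e^{-2\tau t^2}$, while \eqref{e:gauss} contributes $\e^{\tau t^2}$. If $|t|\ge1$, integrate by parts twice along this line. The vertical sides and the boundary terms are $O(\e^{-3dW/4})$ by \eqref{e:gauss}. Thus
\[
|K_l(t)|\le C\,\frac{\e^{-\tau t^2}}{1+t^2}+C\e^{-3dW/4},\qquad|t|\le W .
\]
Since $\theta_0/W\le\tau$, the first term of $F_1$ contributes $O(\epsilon)$. The second term is supported in $|t|\ge W/2$ and contributes $O(A\e^{-dW/16})$. Summing over $l$ completes the proof. \qed

\section{The weighted energy inequality}\label{a:energy}

We prove Proposition~\ref{p:energy}. Put
\[
\varepsilon=(2a)^{-1/2},\qquad m=m_\eta,\qquad \beta=1-2\varepsilon^2m,\qquad \gamma=(1-\varepsilon^2m)^{1/2},
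\]
so that $a-m=a\beta$ and $\varepsilon\lambda_\eta=\gamma\sqrt m$. In this appendix $\varepsilon$ is small and all constants depend only on $G$. All sums converge by Lemma~\ref{l:cone}.

\paragraph{Evolution of $V$.}
Let $p_n=q_{n+1}-q_n$, $G_n=G(\rho_n)$ and $T_n=\Im(p_n^*p_{n+1})$. Equation \eqref{e:dnls} gives
\[
\frac{\d}{\d t}|p_n|^2=2a(G_{n+1}-G_n)J_n-2(T_n-T_{n-1}).
\]
Using also \eqref{e:mass} and summing by parts, we obtain
\begin{equation}\label{e:Vdot}
\dot V=2a\sum_n\e^{(2n+1)\eta}J_n\big[G_{n+1}-G_n+\beta(\e^\eta G_{n+1}-\e^{-\eta}G_n)\big]+4\sinh\eta\sum_n\e^{(2n+2)\eta}T_n .
\end{equation}

\paragraph{Amplitude and phase variables.}
Let $\varphi_n=\arg(q_{n+1}q_n^*)$, taken to be $0$ if the product vanishes. Define
\[
A_n=\operatorname{sgn}(\rho_n-1)\sqrt{a\Phi(\rho_n)},\qquad B_n=\sin\varphi_n,\qquad E_n=2(1-\cos\varphi_n)=B_n^2+\tfrac14E_n^2,
\]
and $P_n=\varepsilon(A_{n+1}-A_n)+iB_n$. Let
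\[
e_n=A_n^2+A_{n+1}^2+A_{n+2}^2+E_n+E_{n+1},\qquad \psi(e)=\min\{e,e^{3/2}\}.
\]
We claim that, at all amplitudes,
\begin{subequations}\label{e:approx}
\begin{align}
\varepsilon aG_jJ_n&=A_jB_n+O(\varepsilon\psi(e_n)),\qquad j=n,n+1,\label{e:a1}\\
|p_n|^2&=|P_n|^2+\tfrac14E_n^2+O(\varepsilon\psi(e_n)),\label{e:a2}\\
T_n&=\Im(P_n^*P_{n+1})+O(\psi(e_n)).\label{e:a3}
\end{align}
\end{subequations}

Suppose first that $\rho_n,\rho_{n+1},\rho_{n+2}\in[1/2,2]$. Then $\varepsilon^2e_n=O(1)$, and Taylor's formula gives
\[
\varepsilon aG_j=A_j+O(\varepsilon A_j^2),\qquad \sqrt{\rho_j}=1+\varepsilon A_j+O(\varepsilon^2A_j^2).
\]
We also have $B_n^2\le E_n\le\min\{4,e_n\}$, and
\[
J_n=\sqrt{\rho_n\rho_{n+1}}\,B_n,\qquad |p_n|^2=(\sqrt{\rho_{n+1}}-\sqrt{\rho_n})^2+\sqrt{\rho_n\rho_{n+1}}\,E_n .
\]
These relations yield \eqref{e:a1} and \eqref{e:a2}. If $e_n\ge1$, both terms in \eqref{e:a3} are $O(e_n)$. If $e_n\le1$, multiplication by $q_{n+1}^*/|q_{n+1}|$ turns $p_n$ and $p_{n+1}$ into $P_n+O(e_n)$ and $P_{n+1}+O(e_n)$, and \eqref{e:a3} follows.

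Suppose instead that one of the three densities lies outside $[1/2,2]$. Then $\varepsilon^2e_n$ is bounded below, so $\psi(e_n)=e_n$. By \eqref{e:Phi} and the monotonicity of $G$, the quantities $G_jJ_n$, $|p_n|^2$, $|p_{n+1}|^2$, $|P_n|^2$, $|P_{n+1}|^2$ and $E_n^2$ are all $O(\varepsilon^2e_n)$. Also $|A_jB_n|\le\sqrt{e_n}=O(\varepsilon e_n)$. Since $\varepsilon a=1/(2\varepsilon)$, every term in \eqref{e:approx} is within the stated error. This proves the claim.

\paragraph{The quadratic part.}
Introduce the staggered, weighted variables
\begin{gather*}
f_n=(-1)^n\e^{n\eta}A_n,\qquad b_n=(-1)^{n+1}\e^{(n+1/2)\eta}B_n,\\
s_n=\e^{-\eta/2}f_{n+1}+\e^{\eta/2}f_n,\qquad \tilde s_n=\e^{\eta/2}f_{n+1}+\e^{-\eta/2}f_n .
\end{gather*}
Inserting \eqref{e:approx} into $V$ and \eqref{e:Vdot} gives
\begin{equation}\label{e:split}
\varepsilon(2\lambda_\eta V-\dot V)=Q+\tfrac12\gamma\sqrt m\sum_n\e^{(2n+1)\eta}E_n^2+O(\varepsilon S),\qquad S=\sum_n\e^{2n\eta}\psi(e_n),
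\end{equation}
where
\[
Q=\sum_n\Big\{2\gamma\sqrt m\,(b_n^2+\varepsilon^2s_n^2+\beta f_n^2)-2b_n(s_n+\beta\tilde s_n)+4\varepsilon^2\sinh\eta\,(s_nb_{n+1}-b_ns_{n+1})\Big\}.
\]

Regard $Q=\sum_{i,j}Q_{ij}Z_iZ_j$ as a symmetric form of finite range in the variables $Z_n=f_n$ and $Z_{n+1/2}=b_n/\gamma$. At $f\equiv1$, $b\equiv\gamma$ we have $s_n=\tilde s_n=\sqrt m$. There
\[
\frac{\partial Q}{\partial b_n}=2\sqrt m\,(2\gamma^2-1-\beta)=0,\qquad
\frac{\partial Q}{\partial f_n}=2\gamma\sqrt m\,(2\varepsilon^2m+\beta-1)=0,
\]
by the choice of $\beta$. So the rows of $(Q_{ij})$ sum to zero, and $Q=-\sum_{i<j}Q_{ij}(Z_i-Z_j)^2$. The coefficients differ by $O(\varepsilon^2)$ from their values at $\varepsilon=0$, where $Q=\sqrt m\sum_j(Z_{j+1/2}-Z_j)^2$ with $j$ running over $\frac12\mathbb Z$. Since $\sqrt m>3$, for small $\varepsilon$ we conclude from \eqref{e:split} that
\begin{equation}\label{e:diss}
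\varepsilon(2\lambda_\eta V-\dot V)\ge\mathcal D-C\varepsilon S,\qquad \mathcal D=\sum_j(Z_{j+1/2}-Z_j)^2+\sum_n\e^{(2n+1)\eta}E_n^2 .
\end{equation}

\paragraph{Absorption of the error.}
It remains to prove that $S\le C\mathcal D$. The function $\psi$ is subadditive up to a constant. We have $|f_n|\le|Z_{n+1/2}-Z_n|+|b_n|/\gamma$ and $E_n=B_n^2+E_n^2/4$. Hence $S\le C(\mathcal D+S_3)$, where
\[
S_3=\sum_n\e^{(2n+1)\eta}|B_n|^3=\sum_n\e^{-(n+1/2)\eta}|b_n|^3 .
\]
A shift of the index and Young's inequality give the Hardy-type bound
\[
(\e^\eta-1)S_3=\sum_n\e^{-(n+1/2)\eta}\big(|b_{n+1}|^3-|b_n|^3\big)\le C\sum_n(b_{n+1}-b_n)^2+C\sum_n\e^{-(2n+1)\eta}b_n^4 .
\]
The right-hand side is at most $C\mathcal D$, because $\e^{-(2n+1)\eta}b_n^4=\e^{(2n+1)\eta}B_n^4\le\e^{(2n+1)\eta}E_n^2$. Thus $S\le C\mathcal D$, and \eqref{e:diss} gives $\dot V\le2\lambda_\eta V$ for small $\varepsilon$. \qed

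\end{document}
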